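# Asymptotically Optimal DoF for the $K$-user MIMO Interference Channel With Delayed CSIT

Claude

*Autonomous unpublished manuscript*

**Abstract.** This work studies the degrees of freedom (DoF) of the $K$-user interference channel with $M$ antennas per transmitter, $N$ antennas per receiver, and delayed channel state information at the transmitters (delayed CSIT). Known schemes achieve sum DoF of order at most $\sqrt K$, whereas transmitter cooperation gives an outer bound of order $K/\ln K$. We show that the sum DoF equal $NK/(\ln K+O(1))$ for every fixed $M$ and $N$, so cooperation brings no gain to first order. The proposed scheme is linear. It repeatedly replaces the symbols still to be delivered by fewer symbols, of which each receiver needs more linear combinations. A new outer bound, valid for arbitrary codes, then determines the reciprocal of the normalized DoF per user to within one. For three single-antenna users, the achievable sum DoF are raised from $6/5$ to $3/(2+\ln\frac32)\approx1.247$, and the outer bound $9/7$ is extended from linear schemes to all codes.

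**Index Terms.** Delayed CSIT, interference channel, MIMO, degrees of freedom, interference alignment.

## I. Introduction

The degrees of freedom of a network give the growth of its capacity with the logarithm of the signal-to-noise ratio (SNR). With instantaneous CSIT, interference alignment achieves $K/2$ sum DoF in the $K$-user single-antenna (SISO) interference channel (IC) [2]. When the channel changes faster than it can be fed back, the transmitters only learn past realizations, and this form of alignment is unavailable.

Maddah-Ali and Tse [3] showed that past realizations are still valuable. Their scheme achieves the optimal $K/(1+\frac12+\dots+\frac1K)$ sum DoF in the broadcast channel with $K$ transmit antennas and $K$ single-antenna users. It requires the transmitter to reconstruct what the receivers have overheard. In the IC, an overheard signal mixes symbols of several transmitters, and none of them can reconstruct it.

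Several schemes address this obstacle. Maleki et al. [4] obtained $9/8$ sum DoF for the 3-user SISO IC. Abdoli et al. [5] raised this to $36/31$ and treated $K$ users. Torrellas, Agustin and Vidal [1] derived inner bounds for all $K$, $M$ and $N$ from three schemes, called RIA, TG and PSR, whose sum DoF stay below $2N$. Hao and Clerckx [6] improved these bounds for $M\ge N$, with sum DoF tending to $64N/15$ when $M\ge KN$. Buzuverov et al. [7], [8] improved several 3-user configurations.

A second line of work accepts very long delays. Kang and Choi [9] pair past slots with matching channels and then broadcast the differences of the symbols sent in them. This gives $2K/(K+2)$ sum DoF for SISO, and its value $6/5$ for three users is the best we know of. Castanheira, Silva and Gameiro [10] obtained growth of order $\sqrt K$, disproving the conjecture of [5] that the sum DoF are bounded. They treated multiple antennas in [11]. To our knowledge, no faster growth has been shown.

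Less is known about outer bounds. Those collected in [1] assume either instantaneous CSIT or transmitter cooperation. Lashgari, Avestimehr and Suh [12] found a rank inequality that reflects the separation of the transmitters, and deduced that *linear* schemes achieve at most $9/7$ sum DoF in the 3-user SISO IC. Kao and Avestimehr [13] extended that inequality to multiple antennas.

### A. Contributions

- A linear scheme, called *recursive compression* (RC), achieves $NK/(\ln K+O(1))$ sum DoF for fixed $M,N$. Both the order and the leading constant are optimal. For SISO it achieves $K/(2+\frac12+\dots+\frac1{K-1})$.
- A refinement for the 3-user SISO IC achieves $3/(2+\ln\frac32)$ sum DoF.
- An outer bound is proved without any linearity assumption. The reciprocals of the inner and outer bounds on the normalized DoF per user differ by less than one, uniformly in $K$, $M$ and $N$.

The RC scheme borrows the combination of symbols across past slots from [9], the use of monomials from [2], and the form of its recursion from [3]. Its new ingredient is that the combined symbols are not broadcast at once, but become a smaller delivery problem of the same kind. The outer bound follows the plan of the linear argument in [12]. Ranks are replaced by an estimate in the spirit of the aligned image sets of [14] and of the energy method for projections [15].

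### B. Organization

Section II gives the system model, and Section III states the results. Sections IV and V describe the RC scheme and its 3-user refinement. Section VI proves the outer bound, Section VII compares the bounds, and Section VIII concludes.

### C. Notation

Vectors and matrices are bold, and $\mathsf{stack}(\cdot)$ denotes vertical concatenation. We write $\log$ for the base-2 logarithm, $H(\cdot)$ for entropy and $h(\cdot)$ for differential entropy. The harmonic numbers are $\eta_k=1+\frac12+\dots+\frac1k$.

## II. System model

### A. Signal model

There are $K\ge3$ pairs. Transmitter $\mathrm{TX}_i$ has $M$ antennas and a message $W_i$ for receiver $\mathrm{RX}_i$, which has $N$ antennas. The messages are independent and uniform on finite sets. In slot $t$,

$$\mathbf y_j(t)=\sum_{i=1}^K\mathbf H_{j,i}(t)\,\mathbf s_i(t)+\mathbf z_j(t).$$

All channel and noise entries are i.i.d. $\mathcal{CN}(0,1)$, and $\mathbf H_j=[\mathbf H_{j,1},\dots,\mathbf H_{j,K}]$. The input $\mathbf s_i(t)$ is a function of $W_i$ and of all channels up to slot $t-1$. Its average power is at most $\gamma$. Receivers know all channels. This is the time-varying model of [1].

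### B. Degrees of freedom

Let $C_\Sigma(\gamma)$ be the sum capacity. The normalized DoF per user are

$$d=\lim_{\gamma\to\infty}\frac{C_\Sigma(\gamma)}{KN\log\gamma},$$

so the sum DoF are $KNd$. Inner bounds apply to the limit inferior, and outer bounds to the limit superior.

The antenna ratio is $\rho=M/N$. For $\rho<\frac1{K-1}$ the optimal DoF are attained without CSIT [1, Sec. II-B], so we assume $\rho\ge\frac1{K-1}$ throughout.

### C. Delivery tasks

A *task* of size $b$ is a tuple $\mathcal C=(\mathbf C_1,\dots,\mathbf C_K)$ of deterministic matrices with $Kb$ columns. An *instance* is a vector $\mathbf x=\mathsf{stack}(\mathbf x_1,\dots,\mathbf x_K)$, where $\mathbf x_i\in\mathbb C^b$ is known only to $\mathrm{TX}_i$, and $\mathrm{RX}_j$ wants $\mathbf C_j\mathbf x$. Such demands are studied for a single transmitter in [16].

A *linear scheme* delivers $\nu$ instances in $\tau$ slots if the following two conditions hold.

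- Each transmitter sends linear combinations of its own symbols. The coefficients depend only on past channels and on random variables known to all nodes.
- In the absence of noise, almost surely every receiver has a linear filter that outputs its demands for all values of the symbols.

The shared random variables can be fixed in advance, by Fubini's theorem. The *cost* $c(\mathcal C)$ is the infimum of $\tau/\nu$ over such schemes. An instance of a direct sum of tasks consists of one instance of each summand. The *initial task* $\mathcal C^0$ has size $M$ and $\mathbf C^0_j\mathbf x=\mathbf x_j$.

**Lemma 1.**

(a) $d\ge M/(N\,c(\mathcal C^0))$.

(b) Every task of size $b$ has cost at most $Kb/N$.

(c) The cost of a direct sum is at most the sum of the costs.

*Proof.* (a) Take a scheme for $\nu$ instances in $\tau$ slots, with precoders $\mathbf V_i(t)$, and use unit-variance Gaussian symbols. In slot $t$, scale all inputs by $\sqrt\gamma/(1+\max_i\|\mathbf V_i(t)\|_F)$. All nodes know this factor, and it enforces the power constraint.

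After undoing the scaling and filtering, a receiver has its $\nu M$ symbols in Gaussian noise of covariance $\boldsymbol\Sigma/\gamma$. Here $\boldsymbol\Sigma$ is almost surely finite and does not depend on $\gamma$. Coding over repetitions of the scheme achieves rate at least $\frac{\nu M}{\tau}\mathbb E\log(1+\gamma/\|\boldsymbol\Sigma\|)$. Fatou's lemma gives the claim.

(b) Choose integers $0\le n_i\le M$ with sum $N$, and let $\mathrm{TX}_i$ send $n_i$ symbols from $n_i$ antennas. Every receiver recovers all $N$ symbols almost surely. Over the $K$ cyclic shifts of $(n_1,\dots,n_K)$, each transmitter sends $N$ symbols. Thus $N$ instances are broadcast completely in $Kb$ slots.

(c) Repeat schemes for the summands until they handle the same number of instances, and concatenate them. ∎

## III. Main results

**Theorem 1 (DoF inner bound for $K$ users).** Let $P=\lfloor(K-1)\rho\rfloor$. Linear schemes achieve $d\ge1/T_{\rm in}$, where

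$$T_{\rm in}=\sum_{p=0}^{P-1}\frac1{\rho+p}+\frac{K\rho}{\rho+P}.\tag{1}$$

*Proof.* See Section IV. ∎

**Theorem 2 (DoF inner bound for 3 users).** For $K=3$ and $M=N=1$, linear schemes achieve $d\ge1/(2+\ln\frac32)$.

*Proof.* See Section V. ∎

**Theorem 3 (DoF outer bound).** For arbitrary codes, $d\le1/T_{\rm out}$, where

$$T_{\rm out}=\max_{a\in\{0,\dots,K-1\}}\Big[1+\min\big(a,\tfrac1\rho\big)+\eta_K-\eta_{a+1}\Big].\tag{2}$$

*Proof.* See Section VI. ∎

**Theorem 4 (Gap between the bounds).** For all $K\ge3$ and $\rho\ge\frac1{K-1}$,

$$\eta_K\le T_{\rm out}\le\frac1d\le T_{\rm in}<T_{\rm out}+1 .$$

Hence the ratio of the inner bound to the outer bound exceeds $\eta_K/(\eta_K+1)$, and tends to one uniformly in $M,N$. For fixed $M,N$, the sum DoF are $NK/(\ln K+O(1))$.

*Proof.* See Section VII-A. ∎

For example, when $M=N$ the bounds read

$$\frac{NK}{\eta_K+1-\frac1K}\ \le\ \text{sum DoF}\ \le\ \frac{NK}{\eta_K+\frac12}.$$

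The improvement over [1] does not require large $K$.

**Proposition 1.** If $K\ge4$ and $\rho\ge\frac{K-2}{K^2-3K+1}$, then $1/T_{\rm in}$ is strictly larger than the inner bound of [1, Thm. 3].

*Proof.* See Section VII-B. ∎

For $\frac1{K-1}\le\rho\le\frac K{K^2-K-1}$, the inner bound stated in [1] is $\frac\rho{\rho+1}$. Taking $a=K-1$ in (2) shows that this value cannot be exceeded. The interval left between this range and that of Proposition 1 has length $O(K^{-4})$.

**Table I. Sum DoF for two antenna settings.**

| $(M,N)$ | Bound | $K=3$ | $4$ | $6$ | $10$ | $100$ |
|---|---|---|---|---|---|---|
| $(1,1)$ | Inner, [1] | 1.161 | 1.161 | 1.161 | 1.161 | 1.161 |
| | Inner, [9] | 1.200 | 1.333 | 1.500 | 1.667 | 1.961 |
| | Inner, Theorems 1, 2 | 1.247 | 1.412 | 1.827 | 2.612 | 16.19 |
| | Outer, Theorem 3 | 1.286 | 1.548 | 2.034 | 2.916 | 17.58 |
| $(K,1)$ | Inner, [1] | 1.500 | 1.600 | 1.714 | 1.818 | 1.980 |
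| | Inner, [6] | 1.500 | 1.662 | 1.899 | 2.231 | $<4.267$ |
| | Inner, Theorem 1 | 1.353 | 1.610 | 2.095 | 2.986 | 17.82 |
| | Outer, [3] and Theorem 3 | 1.636 | 1.920 | 2.449 | 3.414 | 19.28 |

As Table I shows, earlier schemes remain better for some settings with three or four users and $M>N$. The comparison with [10], [11] made here concerns only the order of growth in $K$.

## IV. RC scheme

### A. Overview of the precoding strategy

Suppose each receiver wants $r$ combinations of an instance. If the instance is sent once, each receiver observes $N$ other combinations. Its wanted and observed combinations together span a space of dimension $r+N$.

Imagine that, for every receiver, this space were the same in $r+N$ slots. A receiver would have $(r+N)^2$ unknowns and $N(r+N)$ equations. The transmitters could then form $r$ new instances, each a linear combination of the old ones with coefficients common to all transmitters. This needs no cooperation. Delivering $r+N$ combinations of each new instance would supply exactly the missing equations.

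The number of instances would thus shrink by the factor $r/(r+N)$, while the demand would grow from $r$ to $r+N$. With continuous fading the spaces never coincide. We obtain the same effect by polynomial interpolation.

### B. Sensing phase

Let $\mathcal C$ be a task whose matrices have $r$ rows, and put $u=r+N$. We say that $\mathcal C$ *can be sensed through* $\mathcal D(\boldsymbol\theta)=(\mathbf D_1(\boldsymbol\theta),\dots,\mathbf D_K(\boldsymbol\theta))$ if an instance can be sent in one slot, with precoders independent of the past, so that almost surely the noiseless outputs are

$$\mathbf y_j=\mathbf E_j\mathbf D_j(\boldsymbol\theta)\,\mathbf x.\tag{3}$$

Here $\boldsymbol\theta\in\mathbb C^e$, with $e\ge1$, and $\mathbf E_j\in\mathbb C^{N\times u}$ are functions of the channels and precoders of that slot. We also require:

- **(S1)** The entries of $\mathbf D_j(\boldsymbol\theta)$ are fixed affine functions of $\boldsymbol\theta$, and its first $r$ rows are $\mathbf C_j$.
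- **(S2)** $\boldsymbol\theta$ has a density.
- **(S3)** For almost every $\boldsymbol\theta$, each nontrivial linear combination of the $N\times N$ minors of $\mathbf E_j$ is nonzero with conditional probability one.

**Lemma 2.** A task of size $M$ whose matrices have full row rank $r<KM-N$ can be sensed, with $\mathbf D_j(\boldsymbol\theta)$ of full row rank for every $\boldsymbol\theta$.

*Proof.* Let $\mathrm{TX}_i$ send $\mathbf x_i$. Complete $\mathbf C_j$ to an invertible matrix $\mathsf{stack}(\mathbf C_j,\mathbf C_j',\mathbf C_j'')$, where $\mathbf C_j'$ has $N$ rows. Write

$$\mathbf H_j=\mathbf G_j\mathbf C_j+\mathbf G_j'\mathbf C_j'+\mathbf G_j''\mathbf C_j''.$$

The coefficient matrices have a joint density, so $\mathbf G_j'$ is almost surely invertible. Set

$$\boldsymbol\Theta_j=(\mathbf G_j')^{-1}\mathbf G_j'',\qquad \mathbf E_j=[\mathbf G_j,\mathbf G_j'],\qquad \mathbf D_j=\mathsf{stack}(\mathbf C_j,\ \mathbf C_j'+\boldsymbol\Theta_j\mathbf C_j''),$$

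and let $\boldsymbol\theta$ list the entries of $\boldsymbol\Theta_1,\dots,\boldsymbol\Theta_K$. Then (3), (S1) and the rank claim hold.

The change of variables is a diffeomorphism outside a null set, so $(\boldsymbol\theta,\mathbf E_1,\dots,\mathbf E_K)$ has a density. This gives (S2). It also gives (S3), because the maximal minors are linearly independent polynomials. ∎

### C. Compression and decoding

**Lemma 3.** Suppose $\mathcal C$ can be sensed through $\mathcal D(\boldsymbol\theta)$. Let $n$ be a positive multiple of $r$, and let $\Gamma=\Lambda_1\times\dots\times\Lambda_e$, where each $\Lambda_k\subset\mathbb C$ has $n+1$ points. Then

$$c(\mathcal C)\le1+\frac{r}{u\,n^e}\;c\Big(\bigoplus_{\mathbf g\in\Gamma}\mathcal D(\mathbf g)\Big).\tag{4}$$

Consequently,

$$\frac{c(\mathcal C)}r\le\frac1r+\sup_{\boldsymbol\theta}\frac{c(\mathcal D(\boldsymbol\theta))}{r+N}.\tag{5}$$

*Proof.* Put $m=n^e$ and $S=mu/r$, which is a multiple of $u$. Send instances $\mathbf x(1),\dots,\mathbf x(S)$ in $S$ independent sensing slots.

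*1) New instances.* Let $\ell_{\mathbf g}$, $\mathbf g\in\Gamma$, be the Lagrange basis for the polynomials of degree at most $n$ in each variable. Define

$$\tilde{\mathbf x}(\mathbf g)=\sum_{t=1}^S\ell_{\mathbf g}(\boldsymbol\theta(t))\,\mathbf x(t).$$

The coefficients are scalars known to all nodes after the $S$ slots, so $\mathrm{TX}_i$ can compute the $i$th block. In later slots, deliver $\tilde{\mathbf x}(\mathbf g)$ as an instance of the deterministic task $\mathcal D(\mathbf g)$, for every $\mathbf g\in\Gamma$.

*2) Equations at a receiver.* Fix $j$ and put $\mathbf w(t)=\mathbf D_j(\boldsymbol\theta(t))\mathbf x(t)\in\mathbb C^u$. By (S1), it suffices to recover these $Su$ unknowns.

Let $f$ be one of the $m$ monomials of degree at most $n-1$ in each variable. The entries of $f\mathbf D_j$ have degree at most $n$ in each variable, so they equal their interpolants on $\Gamma$. Therefore

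$$\sum_{\mathbf g\in\Gamma}f(\mathbf g)\,\mathbf D_j(\mathbf g)\tilde{\mathbf x}(\mathbf g)=\sum_{t=1}^Sf(\boldsymbol\theta(t))\,\mathbf w(t).\tag{6}$$

The receiver knows the left side, which gives $mu=Sr$ scalar equations. Its observations $\mathbf E_j(t)\mathbf w(t)$ give $SN$ more. The resulting system is square.

*3) Invertibility.* Consider the $m\times S$ matrix $[f(\boldsymbol\theta(t))]_{f,t}$. The monomials are linearly independent, so each of its $m\times m$ minors is a nonzero polynomial. By (S2), all these minors are nonzero almost surely. Condition on such values of $\boldsymbol\theta(1),\dots,\boldsymbol\theta(S)$.

First consider the particular matrices $\mathbf E_j(t)$ that select coordinates $t+1,\dots,t+N$ modulo $u$. Each coordinate is selected in $SN/u=S-m$ slots. In a solution of the homogeneous system, each coordinate of $\mathbf w(t)$ therefore vanishes outside $m$ slots. Equations (6) and the nonzero minors force it to vanish in those slots too. So the determinant is nonzero for this choice.

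By Laplace expansion, the determinant is a multilinear form in the $S$ vectors of maximal minors of $\mathbf E_j(1),\dots,\mathbf E_j(S)$. We have just shown that this form is not zero. The actual vectors are conditionally independent, and by (S3) each avoids any fixed proper subspace almost surely. Substituting them one at a time leaves a nonzero form at every step. Hence the system is invertible almost surely.

*4) Counting slots.* If $\nu$ instances of the direct sum can be delivered in $\tau$ slots, then $\nu S$ instances of $\mathcal C$ can be delivered in $\nu S+\tau$ slots. This proves (4). Lemma 1(c), $|\Gamma|=(n+1)^e$ and $n\to\infty$ give (5). ∎

### D. System parameters

Put $r_p=M+pN$, so that $r_P\le KM$. Let $c_p$ be the supremum of the costs of tasks of size $M$ whose matrices have full row rank $r_p$. Lemma 1(b) gives $c_p\le KM/N$. When $r_{p+1}<KM$, Lemmas 2 and 3 give

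$$\frac{c_p}{r_p}\le\frac1{r_p}+\frac{c_{p+1}}{r_{p+1}}.$$

When $r_{p+1}=KM$, the same inequality holds with $KM/N$ in place of $c_{p+1}$, because it then reads $c_p\le KM/N$. Summing over $p<P$,

$$\frac{N\,c(\mathcal C^0)}M\le\sum_{p=0}^{P-1}\frac N{M+pN}+\frac{KM}{M+PN}=T_{\rm in}.$$

Lemma 1(a) completes the proof of Theorem 1. ∎

*Remark.* Every DoF value below $1/T_{\rm in}$ is achieved by a linear scheme whose length is finite and independent of the SNR. That length is very large, since a sensing phase occupies more than $n^e$ slots. The short schemes of [1] remain preferable when delay is limited.

## V. 3-user RC scheme ($M=N=1$)

### A. Overview of the precoding strategy

For three SISO users, Theorem 1 gives $6/5$ sum DoF. After one compression, each receiver wants two of three dimensions, and a further step gains nothing over broadcasting. The refinement merges $b$ such instances into one and sends random combinations of its symbols. The demand can then grow from $2b$ to $3b$ in unit steps.

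User indices are taken modulo 3. We write $\alpha_j=h_{j,j+1}$ and $\beta_j=h_{j,j-1}$ for the cross channel gains.

### B. First phase

Apply Lemma 2 to $\mathcal C^0$, with $\theta_j=\beta_j/\alpha_j$ and

$$\mathbf D_j(\boldsymbol\theta)\mathbf x=\mathsf{stack}(x_j,\ x_{j+1}+\theta_jx_{j-1}).$$

Use the grid $\Gamma=\{(2^{k_1},3^{k_2},5^{k_3}):0\le k_1,k_2,k_3\le n\}$. It has $b=(n+1)^3$ points, and their products $g_1g_2g_3$ are distinct.

Let $\mathcal B=\bigoplus_{\mathbf g}\mathcal D(\mathbf g)$. This task has size $b$, and $\mathbf B_j\mathbf x$ lists the $2b$ values $x_j(\mathbf g)$ and $x_{j+1}(\mathbf g)+g_jx_{j-1}(\mathbf g)$. By (4),

$$c(\mathcal C^0)\le1+\frac{c(\mathcal B)}{2n^3}.\tag{7}$$

### C. Randomly precoded phases

**Lemma 4.** Let $\mathcal C$ be a task of size $b$ whose matrices have full row rank $r$, with $2b\le r\le3b-2$. Suppose the row space of each $\mathbf C_j$ contains that of $\mathbf B_j$. Then $\mathcal C$ can be sensed, with $\mathbf D_j(\boldsymbol\theta)$ of full row rank for every $\boldsymbol\theta$.

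*Proof.* Let $\mathrm{TX}_i$ send $\sum_{\mathbf g}v_i(\mathbf g)x_i(\mathbf g)$, with i.i.d. $\mathcal{CN}(0,1)$ coefficients known to all nodes. Omitting the argument $\mathbf g$,

$$y_j=\sum_{\mathbf g}\big[h_{j,j}v_jx_j+\alpha_jv_{j+1}(x_{j+1}+g_jx_{j-1})+q_jx_{j-1}\big],\tag{8}$$

where $q_j=\beta_jv_{j-1}-g_j\alpha_jv_{j+1}$. For each $\mathbf g$, the map $(v_1,v_2,v_3)\mapsto(q_1,q_2,q_3)$ has determinant

$$\Delta(\mathbf g)=\beta_1\beta_2\beta_3-g_1g_2g_3\,\alpha_1\alpha_2\alpha_3,$$

which is almost surely nonzero. Hence the $q_j(\mathbf g)$ and the channel gains have a joint density.

The rows of $\mathbf B_j$ and the coordinates of $\mathbf x_{j-1}$ form a basis of all linear functionals of $\mathbf x$. So the row space of $\mathbf C_j$ is spanned by $\mathbf B_j$ and by a matrix $\mathbf A_j$ of $r-2b$ functionals of $\mathbf x_{j-1}$. Complete $\mathbf A_j$ to a basis $\mathbf A_j,\mathbf C_j',\mathbf C_j''$ of the functionals of $\mathbf x_{j-1}$, where $\mathbf C_j'$ is one row. Almost surely there is a unique expansion

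$$\sum_{\mathbf g}q_j(\mathbf g)x_{j-1}(\mathbf g)=\big[\boldsymbol\mu_j\mathbf A_j+\lambda_j(\mathbf C_j'+\boldsymbol\theta_j\mathbf C_j'')\big]\mathbf x.\tag{9}$$

Put $\boldsymbol\theta=(\boldsymbol\theta_1,\boldsymbol\theta_2,\boldsymbol\theta_3)$ and $\mathbf D_j=\mathsf{stack}(\mathbf C_j,\mathbf C_j'+\boldsymbol\theta_j\mathbf C_j'')$. Let $\boldsymbol\xi$ collect the channel gains and all $\boldsymbol\mu_j,\lambda_j$. Then $(\boldsymbol\theta,\boldsymbol\xi)$ has a density, and (3), (S1), (S2) and the rank claim hold.

For fixed $\boldsymbol\theta$, the row $\mathbf E_j$ is linear in the variables $\boldsymbol\mu_k,\lambda_k$, with coefficients rational in the channel gains. For (S3), it suffices to show that its entries are linearly independent functions of $\boldsymbol\xi$ for almost every $\boldsymbol\theta$. We treat $j=1$. The other cases follow by shifting indices.

Each $q_2(\mathbf g)$ is a nonzero polynomial in $(\boldsymbol\mu_2,\lambda_2,\boldsymbol\theta_2)$. So for almost every $\boldsymbol\theta$, some $(\boldsymbol\mu_2,\lambda_2)$ makes all $q_2(\mathbf g)$ nonzero. Fix such a $\boldsymbol\theta$, and suppose that $\mathbf E_1\mathbf w=0$ identically in $\boldsymbol\xi$. By the rank claim, $\mathbf w=\mathbf D_1(\boldsymbol\theta)\mathbf x$ for some $\mathbf x$. For this $\mathbf x$, the output $y_1$ vanishes identically.

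Take $(\boldsymbol\mu_2,\lambda_2)$ as above, and set the other $\boldsymbol\mu_k,\lambda_k$ to zero. Then $q_1=q_3=0$, which gives

$$(v_1,v_2,v_3)=\frac{q_2}{\Delta}\,\big(\beta_1\beta_3,\ \ g_3\alpha_3\beta_1,\ \ g_1g_3\alpha_1\alpha_3\big).$$

Substituting in (8),

$$0=\beta_1\sum_{\mathbf g}\frac{q_2(\mathbf g)}{\Delta(\mathbf g)}\Big[h_{1,1}\beta_3\,x_1(\mathbf g)+g_3\alpha_1\alpha_3\big(x_2(\mathbf g)+g_1x_3(\mathbf g)\big)\Big].$$

Regard this as an identity in $\beta_2$, with the other gains fixed and nonzero. Only the denominators involve $\beta_2$. Their zeros are distinct, because the products $g_1g_2g_3$ are distinct. Hence every bracket vanishes, and varying $h_{1,1}$ gives $\mathbf B_1\mathbf x=\mathbf 0$.

For arbitrary $\boldsymbol\xi$, the output $y_1$ now reduces to (9) with $j=1$. It vanishes for all $\boldsymbol\mu_1,\lambda_1$, so $\mathbf A_1\mathbf x=\mathbf 0$ and $(\mathbf C_1'+\boldsymbol\theta_1\mathbf C_1'')\mathbf x=0$. Thus $\mathbf w=\mathbf 0$. ∎

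### D. System parameters

The tasks produced by Lemma 4 again have full row rank and contain the demands of $\mathcal B$. We can therefore apply (5) for $r=2b,\dots,3b-2$. At $r=3b-1$, Lemma 1(b) bounds the cost divided by $r$ by $1+\frac1{3b-1}$. This gives

$$\frac{c(\mathcal B)}{2b}\le1+\sum_{r=2b}^{3b-1}\frac1r .$$

Insert this in (7) and let $n\to\infty$. Since $b/n^3\to1$, we obtain $c(\mathcal C^0)\le2+\ln\frac32$. Lemma 1(a) completes the proof of Theorem 2. ∎

## VI. Outer bound

### A. Overview of the argument

The input of each slot is split into a coarse part, which a given receiver can essentially decode, and a fine part, which fills that receiver's signal space. A second receiver can gain an advantage only through the coarse parts. Since the transmitters are separate, the entropy of the coarse parts is bounded by what the first receiver learns about the individual messages.

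Fix a code of length $\tau$ with rates $R_1,\dots,R_K$, and let $\gamma\ge4$. The letter $\kappa$ denotes constants that depend only on $K,M,N$. Let $\mathcal H$ denote all channels. For a set $A$ of users, let $Y_j^A$ be the sequence

$$\mathbf y_j^A(t)=\sum_{i\in A}\mathbf H_{j,i}(t)\mathbf s_i(t)+\mathbf z_j(t),$$

and put $F_j(A)=\frac1\tau I(W_A;Y_j^A\mid\mathcal H)$. The power constraint gives

$$F_j(A)\le N\log(1+K\gamma).\tag{10}$$

Given $W_i$ and $\mathcal H$, the signal of $\mathrm{TX}_i$ can be subtracted. The chain rule then gives

$$F_j(A)-F_j(A\setminus i)=\tfrac1\tau I(W_i;Y_j^A\mid\mathcal H),\qquad i\in A.\tag{11}$$

Revealing the messages outside $A$ can only help a receiver $k\in A$. So by Fano's inequality,

$$F_k(A)-F_k(A\setminus k)\ge R_k-\varepsilon,\qquad k\in A,\tag{12}$$

where $\varepsilon\to0$ along any reliable sequence of codes.

### B. Decomposition of one slot

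A *cube of level* $\ell\ge0$ is a half-open cell of the lattice $2^\ell\mathbb Z^{2m}$ in $\mathbb C^m\cong\mathbb R^{2m}$. Let $\mathbf y=\mathbf H\mathbf s+\mathbf z$, where $\mathbf s\in\mathbb C^m$, $m\le KM$, and $\mathbf H\in\mathbb C^{N\times m}$ and $\mathbf z$ have i.i.d. $\mathcal{CN}(0,1)$ entries.

Suppose $Q$ is a random cube of level $L$ that contains $\mathbf s$, with $(\mathbf s,Q)$ independent of $(\mathbf H,\mathbf z)$. Subtract from $\mathbf y$ the image under $\mathbf H$ of a corner of $Q$. Given $Q$, each entry of the result has variance at most $1+2m4^L$. Hence

$$h(\mathbf y\mid Q,\mathbf H)-h(\mathbf z)\le2N\,\mathbb EL+\kappa.\tag{13}$$

**Lemma 5.** Let $\mathbf s$ have finite support and be independent of $(\mathbf H,\mathbf z)$. There is a function $L=L(\mathbf s)$ such that the cube $Q$ of level $L$ containing $\mathbf s$ satisfies

$$H(Q)+2N\,\mathbb EL\le I(\mathbf s;\mathbf y\mid\mathbf H)+4\,\mathbb E\log(L+1)+\kappa,\tag{14}$$

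$$H(Q\mid\mathbf y,\mathbf H)\le4\,\mathbb E\log(L+1)+\kappa.\tag{15}$$

*Proof.* Let $p$ be the law of $\mathbf s$. The output density is

$$f(\mathbf y\mid\mathbf H)=\pi^{-N}\sum_{\mathbf s'}p(\mathbf s')\exp(-\|\mathbf y-\mathbf H\mathbf s'\|^2).$$

Given $\mathbf s$, the vector $\mathbf y-\mathbf H\mathbf s'$ has i.i.d. Gaussian entries of variance $1+\|\mathbf s-\mathbf s'\|^2$. So $\mathbb E[f(\mathbf y\mid\mathbf H)\mid\mathbf s]=\pi^{-N}U(\mathbf s)$, where

$$U(\mathbf s)=\sum_{\mathbf s'}p(\mathbf s')\,(2+\|\mathbf s-\mathbf s'\|^2)^{-N}.$$

Jensen's inequality gives $I(\mathbf s;\mathbf y\mid\mathbf H)\ge-\mathbb E\log U(\mathbf s)-\kappa$.

Let $B_\ell(\mathbf s)$ be the closed ball of radius $2^\ell$ around $\mathbf s$. Grouping the terms by distance, and using $\sum_{\ell\ge0}(\ell+1)^{-2}<2$,

$$U(\mathbf s)\le4^N\sum_{\ell\ge0}4^{-N\ell}p(B_\ell(\mathbf s))\le2\cdot4^N\max_{\ell\ge0}\,(\ell+1)^24^{-N\ell}p(B_\ell(\mathbf s)).$$

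The maximum exists because the terms are positive and tend to zero. Let $L(\mathbf s)$ be the smallest maximizer. For a cube $Q$, let $Q^+$ be the union of the $9^m$ cubes of the same level that equal or touch it. Since $B_L(\mathbf s)\subset Q^+$,

$$I(\mathbf s;\mathbf y\mid\mathbf H)\ge2N\,\mathbb EL-\mathbb E\log p(Q^+)-2\,\mathbb E\log(L+1)-\kappa.$$

The weights $p(Q^+)/(2\cdot9^m(\ell+1)^2)$, taken over all cubes of all levels $\ell$, sum to at most one. Gibbs' inequality therefore gives

$$H(Q)\le-\mathbb E\log p(Q^+)+2\,\mathbb E\log(L+1)+\kappa.$$

The last two inequalities prove (14). Finally, $Q$ is a function of $\mathbf s$, so

$$H(Q\mid\mathbf y,\mathbf H)=H(Q)-I(\mathbf s;\mathbf y\mid\mathbf H)+I(\mathbf s;\mathbf y\mid Q,\mathbf H).$$

Now (15) follows from (13) and (14). ∎

### C. Comparison of two receivers

**Lemma 6.** For $j\notin A$ and $k\in A$,

$$F_k(A)\le F_j(A)+\sum_{i\in A}\big[F_j(A)-F_j(A\setminus i)\big]+\kappa\log\log\gamma .$$

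*Proof.* Let $\mathcal P_t$ consist of all channels and all outputs $\mathbf y_j^A$ before slot $t$. Let $\mathbf s_A(t)$ stack the inputs of the users in $A$. Channels and noise from slot $t$ onward are independent of $\mathcal P_t$ and the messages. Hence

$$\tau F_j(A)=\sum_tI\big(\mathbf s_A(t);\mathbf y_j^A(t)\mid\mathbf H_j(t),\mathcal P_t\big).$$

Given $\mathcal P_t$, the input $\mathbf s_A(t)$ has finite support. Apply Lemma 5 to this conditional law. It gives a level $L_t$ and a cube $Q_t$, both measurable functions of $(\mathbf s_A(t),\mathcal P_t)$. Write $\mathcal Q=(Q_1,\dots,Q_\tau)$ and $\bar L=\frac1\tau\sum_t\mathbb EL_t$.

By (14) and Jensen's inequality, $2N\bar L\le F_j(A)+4\log(1+\bar L)+\kappa$. Since $4\log(1+\bar L)\le\bar L+\kappa$, inequality (10) gives $\bar L\le\kappa\log\gamma$. Therefore (14) and (15) yield

$$2N\bar L\le F_j(A)+\kappa\log\log\gamma,\qquad H(\mathcal Q\mid Y_j^A,\mathcal H)\le\tau\kappa\log\log\gamma.\tag{16}$$

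The pair $(\mathbf s_A(t),Q_t)$ is also independent of $(\mathbf H_k(t),\mathbf z_k(t))$. So (13) applies at $\mathrm{RX}_k$, and

$$\begin{aligned}\tau F_k(A)&\le H(\mathcal Q\mid\mathcal H)+\sum_t\big[h(\mathbf y_k^A(t)\mid Q_t,\mathbf H_k(t))-h(\mathbf z_k(t))\big]\\&\le H(\mathcal Q\mid\mathcal H)+\tau(2N\bar L+\kappa).\end{aligned}\tag{17}$$

It remains to bound $H(\mathcal Q\mid\mathcal H)$. Let $\mathcal Q_i$ be the sequence of projections of the cubes onto the coordinates of $\mathrm{TX}_i$. These sequences together determine $\mathcal Q$. Moreover, $\mathcal Q_i$ is determined by $W_i$, $\mathcal H$ and the levels $L_1,\dots,L_\tau$. This is where the separation of the transmitters is used.

Gibbs' inequality gives $H(L_t)\le2\,\mathbb E\log(L_t+1)+1$. Together with (16),

$$\begin{aligned}H(\mathcal Q_i\mid\mathcal H)&=I(W_i;\mathcal Q_i\mid\mathcal H)+H(\mathcal Q_i\mid W_i,\mathcal H)\\&\le I(W_i;Y_j^A\mid\mathcal H)+H(\mathcal Q\mid Y_j^A,\mathcal H)+\sum_tH(L_t)\\&\le I(W_i;Y_j^A\mid\mathcal H)+\tau\kappa\log\log\gamma.\end{aligned}$$

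Sum over $i\in A$, substitute in (17), and use (11) and (16). ∎

The next bound is a standard consequence of the statistical equivalence of receive antennas.

**Lemma 7.** For $j\notin A$ and $|A|=a\ge1$,

$$F_j(A)\ge\min\Big(1,\frac N{aM}\Big)\sum_{i\in A}(R_i-\varepsilon)-\kappa .$$

*Proof.* Put $m=aM$ and $m'=\max(m,N)$. Give $\mathrm{RX}_j$ another $m'-N$ antennas, with independent channels and noise of the same law. Include these channels in $\mathcal H$, and let $\tilde Y$ be the enlarged version of $Y_j^A$.

Given $\mathcal H$ and the past of $\tilde Y$, the differential entropy of a subset of the $m'$ current outputs depends only on its size. By submodularity, it is concave in that size. So the first $N$ outputs have at least $N/m'$ times the entropy of all $m'$. Removing the extra past outputs from the conditioning can only increase the entropy of the first $N$. Summing over slots and subtracting the noise entropies,

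$$\tau F_j(A)\ge\frac N{m'}\,I(W_A;\tilde Y\mid\mathcal H).$$

Let $\mathbf G(t)$ be the $m\times m$ channel from the users in $A$ to the first $m$ antennas. By inverting it, each $\mathbf y_k^A(t)$ with $k\in A$ can be computed from $\tilde Y$ up to Gaussian noise. The covariance of this noise is at most $(1+\|\mathbf H_k(t)\|^2\|\mathbf G(t)^{-1}\|^2)\mathbf I$. The logarithm of this factor has finite mean, because $\|\mathbf G^{-1}\|\le\|\mathbf G\|^{m-1}/|\det\mathbf G|$ and $\log|\det\mathbf G|$ is integrable.

Thus $I(W_A;(Y_k^A)_{k\in A}\mid\tilde Y,\mathcal H)\le\tau\kappa$. By the independence of the messages, (11) and (12),

$$I(W_A;\tilde Y\mid\mathcal H)\ge\sum_{k\in A}I(W_k;Y_k^A\mid\mathcal H)-\tau\kappa\ge\tau\sum_{k\in A}(R_k-\varepsilon)-\tau\kappa.\qquad∎$$

### D. Proof of Theorem 3

Put $R=\frac1K\sum_iR_i-\varepsilon$. Let $\varphi(a)$ be the average of $F_j(A)$ over all pairs with $|A|=a$ and $j\notin A$, so that $\varphi(0)=0$.

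For $1\le a\le K-1$, average (12) and Lemma 6 over $A$, $k\in A$ and $j\notin A$. This gives

$$R+\varphi(a-1)\le\varphi(a)+a\,[\varphi(a)-\varphi(a-1)]+\kappa\log\log\gamma,$$

and hence

$$\varphi(a)-\varphi(a-1)\ge\frac R{a+1}-\kappa\log\log\gamma.\tag{18}$$

Lemma 7 gives $\varphi(a)\ge R\min(a,1/\rho)-\kappa$. Applying (10) and (12) to the set of all users gives $R+\varphi(K-1)\le N\log(1+K\gamma)$. Starting from any $a\in\{0,\dots,K-1\}$ and summing (18) over the larger indices, we get

$$R\,\big[1+\min(a,\tfrac1\rho)+\eta_K-\eta_{a+1}\big]\le N\log(1+K\gamma)+\kappa\log\log\gamma .$$

Let $\tau\to\infty$ and then $\gamma\to\infty$. ∎

## VII. Comparison of the bounds

Both proofs in this section use the following form of (1):

$$T_{\rm in}=1+\int_0^{(K-1)\rho}\frac{dx}{\rho+\lfloor x\rfloor}.\tag{19}$$

We write $\zeta=1+1/\rho$, so that $\zeta\le K$.

### A. Proof of Theorem 4

Taking $a=0$ in (2) gives $T_{\rm out}\ge\eta_K$. Define

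$$\omega(x)=\sum_{p\ge0}\Big[\frac1{x+p}-\ln\Big(1+\frac1{x+p}\Big)\Big]=\ln x-\Psi(x),$$

where $\Psi$ is the digamma function. Every term of the sum is positive and decreasing in $x$. With Euler's constant $\gamma_{\rm E}$, we have $\omega(1)=\gamma_{\rm E}$, $\omega(\frac32)=\gamma_{\rm E}+\ln6-2$, and $\eta_K>\ln K+\gamma_{\rm E}$.

If $\rho\ge1$, removing the floor in (19) changes the integral by at most $\omega(\rho)$. Hence

$$T_{\rm in}\le1+\ln K+\omega(\rho)<1+\eta_K\le1+T_{\rm out}.$$

If $\rho<1$, remove the floor only for $x\ge1$. This gives $T_{\rm in}\le\zeta+\ln(K/\zeta)+\omega(1+\rho)$. Take $a=\lceil1/\rho\rceil$, so that $2\le a\le K-1$ and $a<\zeta$. Then $T_{\rm out}\ge\zeta+\eta_K-\eta_{a+1}$, and

$$T_{\rm in}-T_{\rm out}<\omega(1+\rho)-\gamma_{\rm E}+\eta_{a+1}-\ln a .$$

For $a=2$ we have $\rho\ge\frac12$, so the right side is at most $\ln3-\frac16<1$. For $a\ge3$ it is at most $\eta_4-\ln3<1$, because $\eta_{a+1}-\ln a$ decreases with $a$.

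In both cases the bounds also show that $T_{\rm in}=\ln K+O(1)$ for fixed $\rho$. Theorems 1 and 3 give the remaining claims. ∎

### B. Proof of Proposition 1

We first show that $T_{\rm in}$ decreases with $\rho$. It is continuous by (19). On an interval where $P$ is constant, its derivative is $KP/(\rho+P)^2-\sum_{p<P}(\rho+p)^{-2}$. This is negative, because the trapezoid inequality for convex functions and $K\rho<\rho+P+1$ give

$$\sum_{p<P}\frac1{(\rho+p)^2}\ge\frac P{\rho(\rho+P)}+\frac12\Big[\frac1{\rho^2}-\frac1{(\rho+P)^2}\Big]\ge\frac{P(\rho+P+1)}{\rho(\rho+P)^2}>\frac{KP}{(\rho+P)^2}.$$

Bounding the integrand of (19) by $1/(\rho+1)$ for $x\ge1$ also gives

$$T_{\rm in}\le\zeta-1+K/\zeta.\tag{20}$$

Put $\sigma=K/T_{\rm in}$. Multiplied by $K$, the inner bound of [1, Thm. 3] always takes one of the following forms.

- **RIA:** $\min\{L/\zeta,\ L^2/(L^2-1)\}$ for some $3\le L\le K$.
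- **PSR,** used only for $\rho>\frac12$: a value at most $36/31$.
- **TG,** used only for $\rho>1$: $G\rho'/(\rho'+G-1)$ for some $2\le G\le K$, where $\rho'=\min\big\{\rho,\frac{1+B(G-1)}{1+B(G-2)}\big\}$ and $B=\binom{K-1}{G-1}$.

*1) RIA and PSR.* If $\rho\ge\frac12$, monotonicity and (20) give $\sigma\ge3K/(K+6)\ge6/5$. This exceeds both forms.

If $3<\zeta\le K-1$, the RIA value is at most $\zeta^2/(\zeta^2-1)$. On the other hand, (20) gives

$$\frac1\sigma\le\frac{\zeta-1}{\zeta+1}+\frac1\zeta<1-\frac1{\zeta^2}.$$

The remaining range is $K-1<\zeta\le K-\frac1{K-2}$. There only $L=K$ gives a value above one, and this value is at most $K^2/(K^2-1)$. By (20),

$$T_{\rm in}\le K-(K-\zeta)\Big(1-\frac1\zeta\Big)\le K-\frac1{K-1}<K-\frac1K,$$

so $\sigma>K^2/(K^2-1)$.

*2) TG with $G\ge3$.* The value is below $G/(G-1)\le3/2$, and it is at most $7/5$ when $K=4$. For $\rho\ge1$ we have $\sigma\ge K/(1+\eta_{K-1})$. This equals $24/17>7/5$ for $K=4$, and exceeds $3/2$ for $K\ge5$.

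*3) TG with $G=2$.* Here $\rho'=\min(\rho,K)$. For $\rho\le2$ the value is at most $4/3<24/17$. For $\rho\ge2$ and $K\ge5$, we have $T_{\rm in}\le\eta_{2K-1}<(K+1)/2$, so $\sigma>2K/(K+1)$, which is the largest value for $G=2$.

For $K=4$, we need $T_{\rm in}<2(1+1/\rho')$. On the intervals $[2,3]$, $[3,\frac{11}3]$ and $[\frac{11}3,\infty)$, the right side is at least $\frac83$, $\frac{28}{11}$ and $\frac52$, respectively. At their left endpoints, (1) gives $T_{\rm in}<2.593$, $T_{\rm in}<2.520$ and $T_{\rm in}<2.495$. Monotonicity completes the proof. ∎

## VIII. Conclusion

For every fixed antenna configuration, the $K$-user MIMO IC with delayed CSIT has $NK/(\ln K+O(1))$ sum DoF. Separate transmitters therefore do as well as cooperating ones to first order. The RC scheme achieves this without reconstructing overheard signals: all transmitters combine their own past symbols with common coefficients, and each receiver asks only for the combinations it lacks.

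The exact DoF for finite $K$ remain open in general. For three SISO users, the sum DoF lie between $3/(2+\ln\frac32)$ and $9/7$. It is also open how short a transmission can be while retaining growth of order $K/\ln K$, and whether this growth holds for constant channels, which the proofs here do not cover.
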